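\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\lift}{\widetilde}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Closed essential surfaces on extremal rays: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton and Tillmann showed that if a 3--manifold with a singular, ideal or mixed triangulation contains a closed essential surface, then it contains one whose quadrilateral coordinate is extremal. We give a short proof of this theorem, including its statements about Euler characteristic. The Helly property of a tree in the universal cover replaces the analysis of compression discs, and inessential summands are added one at a time instead of being ruled out.
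\end{abstract}

\maketitle

\section{Introduction}

Normal surface theory makes the search for an essential surface in a 3--manifold a finite problem. Jaco and Oertel~\cite{JO} established this by showing that incompressibility passes from a least weight normal surface to its summands. Tollefson~\cite{To98} carried their result over to quadrilateral coordinates on simplicial triangulations. Burton and Tillmann~\cite{BT} extended it to singular and ideal triangulations, and built a practical algorithm on it. This note gives a shorter proof of their theorem.

We state the result in \S\ref{sec:result}, and compare the proof with earlier work in \S\ref{sec:overview}.

\subsection{Statement of the result}\label{sec:result}

A \textbf{mixed triangulation} $\tri$ is a possibly singular triangulation that may have both material vertices, whose links are spheres, and ideal vertices, which are deleted and whose links have positive genus. The vector $x(K)$ counts the quadrilaterals of each type in a normal surface $K$. The cone $Q_0(\tri)$ consists of the non-negative solutions of the $Q$--matching equations on which the boundary map of~\cite{Ti} vanishes.

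\begin{theorem}[Burton--Tillmann]\label{thm:main}
Let $\tri$ be a mixed triangulation of $M$, the interior of a compact, orientable, irreducible, $\partial$--irreducible 3--manifold whose boundary may be empty. If $M$ contains a closed essential surface $S$, then some extremal ray of $Q_0(\tri)$ contains $x(K)$ for a closed essential normal surface $K$.

If $\chi(S)<0$, one can choose $K$ with $\chi(K)<0$. If $\chi(S)=0$ and every ideal vertex link is a torus, one can choose $K$ with $\chi(K)=0$.
\end{theorem}

\subsection{Overview of the proof}\label{sec:overview}

Let $F$ be an essential surface of least weight. Decomposing $x(F)$ leads to Haken sums $nF+\Sigma=V+W$, where $\Sigma$ consists of vertex links. These links need not have least weight and may be spheres. Much of the work in \cite[\S\S3.2--3.3]{BT}, the only proof of Theorem~\ref{thm:main} known to us, consists of following them through each step of the Jaco--Oertel argument. We make three changes.

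First, all surfaces lie in one fibred neighbourhood. There, an annulus joining two vertex links is visibly part of a product, and a single lemma removes all disc patches.

Second, we prove that summands are $\pi_1$--injective without choosing a compression disc. Minimising its intersections, counting good and bad corners, and the resulting cases are all replaced by the fact that three pairwise intersecting subtrees of a tree share a vertex (Lemma~\ref{lem:chain}). This step makes no distinction between $F$ and $\Sigma$.

Third, we do not try to show that every extremal summand is essential, as is done in~\cite{BT}. The cut-and-paste that simplifies a sum can change the quadrilateral coordinates of a summand, so it might turn an inessential summand into a vertex link. We allow such summands, and show that adding one leaves the number of essential components unchanged (Lemma~\ref{lem:add}).

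Several ingredients are classical. The neighbourhood is due to Floyd and Oertel~\cite{FO}, and Oertel~\cite{Oe} and Tollefson~\cite{To95} studied the surfaces carried by branched surfaces of least weight surfaces. The weight reduction in Lemma~\ref{lem:return} and the cycle of discs in Lemma~\ref{lem:disc} come from~\cite{JO}. The descent through parallel vertex links in Lemma~\ref{lem:disc} simplifies an induction in \cite[\S3.2]{BT}. Product regions next to a boundary parallel summand appear in \cite[\S3.3]{BT} and \cite[Proposition~6.3.21]{Ma}. For other treatments of summands in standard coordinates, see \cite{BS}, \cite[Chapter~4]{Ma} and \cite[\S2]{La}. We do not assume any of these theorems about summands.

\section{Preliminaries}

This section records what we use about 3--manifolds (\S\ref{sec:top}), normal surfaces (\S\ref{sec:normal}), the fibred neighbourhood (\S\ref{sec:nbhd}) and Haken sums (\S\ref{sec:sum}). Throughout, $M$ is connected and satisfies the hypotheses of Theorem~\ref{thm:main}.

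\subsection{Surfaces in 3--manifolds}\label{sec:top}

Unless the context says otherwise, surfaces are closed, orientable and embedded. A surface is \textbf{injective} if each component is $\pi_1$--injective; spheres are allowed. A non-empty injective surface is \textbf{essential} if no component is a sphere or boundary parallel. For injective $U$, let $U^\circ$ be the union of the components that are not spheres, and $U^e$ the union of the essential components.

Since $\pi_1(M)$ is infinite, the Sphere Theorem shows that the universal cover $\lift M$ is contractible. Hence $\pi_1(M)$ is torsion-free. We write $\lift U$ for the preimage of $U$ in $\lift M$, and call its components \textbf{lifts}. A curve or connected subsurface is \textbf{trivial} if its fundamental group has trivial image in $\pi_1(M)$. A non-trivial annulus lifts to strips, and an injective surface lifts to planes and spheres. We need two standard facts.

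\begin{itemize}
\item[(T1)] Let $U$ be connected, injective and of positive genus, $D\subset U$ a disc, and $D'\subset M$ a disc with $D'\cap U=\partial D'=\partial D$. Then replacing $D$ by $D'$ gives a surface isotopic to $U$. This follows from irreducibility.

\item[(T2)] (Waldhausen \cite[Lemma~5.3 and Corollary~3.2]{Wa}.) Let $Y$ be an incompressible boundary component of a compact, orientable, irreducible 3--manifold $X$. Let $P\neq S^2$ be a connected, orientable, $\pi_1$--injective, properly embedded surface with (possibly empty) boundary in $Y$. If $P$ is homotopic into $Y$ relative to $\partial P$, as it always is when $X=Y\times I$, then $P$ is parallel to a subsurface of $Y$.
\end{itemize}
By (T2), a surface homotopic to a connected essential surface is essential.

\subsection{Normal surface theory}\label{sec:normal}

The \textbf{weight} $\wt(U)$ of a surface or subsurface transverse to the edges of $\tri$ is its number of intersections with them. Every connected essential surface is isotopic to a normal surface of no greater weight; see \cite[\S3.1]{JR} or \cite[Chapter~3]{Ma}.

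The cone $Q_0(\tri)$ is rational and polyhedral, and contains $x(U)$ for every closed normal surface $U$. Conversely, an integer point of $Q_0(\tri)$ with at most one non-zero coordinate in each tetrahedron is $x(U)$ for a closed, possibly one-sided, normal surface $U$. This surface is unique up to normal isotopy and adding or removing vertex links \cite[Theorem~2.4 and Proposition~3.3]{Ti}. The \textbf{double} $2U$ bounds a regular neighbourhood of $U$, and so is orientable.

\subsection{The fibred neighbourhood}\label{sec:nbhd}

Some component of $S$ has Euler characteristic of the same sign as $\chi(S)$. Fix a normal surface $F$ of least weight among all surfaces isotopic to this component. Let $L$ consist of one link of each vertex, disjoint from $F$.

Thicken $F\cup L$, and fill the gap between two neighbouring sheets in the following places: throughout a tetrahedron, if they are normal discs of the same type; near a face, if they meet it in normal arcs of the same type; and near an edge, always. The result $N$ is the usual fibred neighbourhood of the branched surface determined by $F\cup L$~\cite{FO}.

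The manifold $N$ is foliated by intervals, its \textbf{fibres}. Its boundary consists of a part $\partial_hN$ transverse to the fibres, and of annuli made of subarcs of fibres, which we call \textbf{walls}. Around each edge, $N$ is a fibred $D^2\times I$, called a \textbf{tube}, which meets the edge in one fibre. A surface is \textbf{carried} if it lies in $N$ and is transverse to the fibres. It is \textbf{full} if it also contains $\partial_hN$. The boundary $2F+2L$ of the original thickening is full.

The following properties can be read off from the construction.
\begin{itemize}
\item[(N1)] Up to normal isotopy, the carried surfaces are the normal surfaces whose quadrilateral types all occur in $F$. A closed immersed surface in $N$ transverse to the fibres is also made of normal discs, so it meets an edge.

\item[(N2)] A carried surface meets a tube in a stack of discs. If two of its normal triangles meet a common fibre outside the tubes, they have the same type.

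\item[(N3)] For carried $U$, the subarcs of fibres that meet $U$ exactly in their endpoints form an $I$--bundle $E(U)$ over a compact surface. Each component of $E(U)$ contains a segment of an edge, since two normal discs joined by such an arc stay adjacent up to a common corner. If $U$ is full, the vertical boundary of $E(U)$ is the union of the walls.
\end{itemize}

A \textbf{vertical annulus} for $U$ is an annulus made of arcs of $E(U)$. Its boundary components, and those of its lifts, are called \textbf{ends}. It is \textbf{returning} if a lift has both ends on the same component of $\lift U$.

\subsection{Haken sums and swaps}\label{sec:sum}

Let $V$ and $W$ be carried. Push $W$ along the fibres into the interior of $N$, so that it meets $V$ transversely in \textbf{double curves} that miss the edges. These cut $V$ and $W$ into \textbf{patches}. Cutting and pasting along the double curves, in the way that keeps the sheets transverse to the fibres, gives the \textbf{Haken sum} $U=V+W$. We only form sums that are orientable. Normal coordinates and Euler characteristic are additive, and $U$ is full if $V$ is.

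At each double curve, the two sheets of $U$ are joined by a thin vertical annulus, the \textbf{exchange annulus}. Its ends are \textbf{trace curves}, and the trace curves cut $U$ into the same patches. The local picture is this:
\begin{equation}\tag{$*$}\label{eq:local}
\begin{minipage}{0.85\textwidth}
the two patches of $V$ at a double curve abut different ends of the exchange annulus, from opposite sides of it, and so do the two patches of $W$.
\end{minipage}
\end{equation}
Suppose patches $P\subset V$ and $P'\subset W$ are bounded by the same double curves, and lie on the same side of the exchange annulus at each. Then we can \textbf{swap} them: interchanging $P$ and $P'$ gives carried surfaces with the same sum $U$ and fewer double curves. If $P$ and $P'$ are discs, then $V$ and $W$ change by homotopies supported in these discs, because $\pi_2(M)=0$.

\section{Summands of a least weight surface}

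In this section, $G$ denotes a carried surface of the form $nF+\Sigma$, where $n\ge1$ and $\Sigma$ is a union of vertex links. It is injective. A \textbf{summand} is a carried surface $V$ such that $V+W$ has this form for some carried surface $W$.

\subsection{Returning annuli and disc patches}

\begin{lemma}\label{lem:return}
The ends of a returning vertical annulus $A$ for $G$ bound disjoint discs in $G$. In particular, $A$ is trivial.
\end{lemma}

\begin{proof}
If both ends lie on one vertex link, then $A$ lies in a tube by (N2), and the claim is clear. So suppose they lie on one copy of $F$ and do not bound disjoint discs. Since $A$ is returning, it meets $F$ from the same side at both ends.

We claim that the ends cobound an annulus $A_F\subset F$ such that $F'=(F\setminus A_F)\cup A$ is isotopic to $F$. If $A$ is trivial, its ends bound nested discs; push the smaller one off $F$ and apply (T1). If $A$ is non-trivial, cut $M$ along $F$. A spanning arc of $A$ is then homotopic into the boundary, relative to its endpoints, because $A$ is returning. The cut manifold is aspherical with incompressible boundary, so the homotopy extends over $A$, and (T2) applies.

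By (N3), we can push a finger of $A$ through $E(G)$ towards a segment of an edge. Stopping just before or just after this segment, we arrange that $A$ misses the edges and that $A_F$ contains an endpoint of the segment. Then $\wt(F')<\wt(F)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:disc}
If $G=V+W$ and some double curve is trivial, then two disc patches can be swapped.
\end{lemma}

\begin{proof}
Suppose some double curve lies in a tube $D^2\times I$. Choose one whose projection to $D^2$ encloses least area. The two discs over the enclosed region are patches, and they can be swapped. So assume that no double curve lies in a tube. By (N2), an exchange annulus with both ends on $\Sigma$ then lies in the product region between consecutive copies of one vertex link.

Say that a disc patch $P$ \emph{faces} a disc $D\subset G$ if $\partial P$ and $\partial D$ are the ends of an exchange annulus $A$, and $P$ and $D$ abut $A$ from the same side. We must find such a pair in which $D$ is also a patch. Note that if $D$ is not a patch, then its interior contains a disc patch.

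\smallskip
\textbf{Every disc patch $P\subset nF$ faces a disc.}
The other end of its exchange annulus $A$ is trivial, so it bounds a disc $D\subset G$. If it lies on a sphere, choose $D$ on the same side of $A$ as $P$. By Lemma~\ref{lem:return}, lifts of $P$, $A$ and $D$ form an embedded sphere, which bounds a compact set $B\subset\lift M$. A plane of $\lift G$, with these discs removed, is connected and unbounded, so it misses the interior of $B$. Hence both discs abut $A$ from the side of $B$.

\smallskip
\textbf{Discs on vertex links.}
Suppose $D\subset\Sigma$. An exchange annulus that leaves the interior of $D$ in the direction away from the vertex lifts into $B$. It cannot end on $\Sigma$, by the first paragraph. Nor can it end on $nF$, since $B$ meets the lifts of $nF$ only in the patch $P$. So no such annulus exists. If $D$ is not a patch, a disc patch $P'$ in its interior therefore faces the parallel disc $D'$ on the next copy of the link towards the vertex. Repeat the argument, with the product region between $P'$ and $D'$ in place of $B$. There are finitely many copies, so we reach a pair of patches.

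If $nF$ contains no disc patch, then all trivial trace curves lie on $\Sigma$. In this case, start the same descent from a disc patch on the outermost copy of a link that contains a trivial trace curve.

\smallskip
\textbf{Discs on $nF$.}
It remains to exclude the case in which $nF$ contains disc patches, and each of them, $P$, faces a disc $D(P)\subset nF$ that is not a patch. Replacing $D(P)$ by the exchange annulus and a pushed-off copy of $P$ cannot lower the weight of a copy of $F$, by (T1). So $\wt(D(P))\le\wt(P)$.

Choose disc patches $P_{i+1}$ in the interior of $D(P_i)$ successively. By finiteness we obtain a periodic sequence, along which
\[
\wt(P_{i+1})\le\wt(D(P_i))\le\wt(P_i).
\]
Equality holds throughout, so the annuli $D(P_i)\setminus P_{i+1}$ miss the edges. Consecutive ones abut the exchange annulus of $P_{i+1}$ at different ends and from opposite sides. They therefore join up to form a closed immersed surface that is transverse to the fibres and misses the edges. This contradicts (N1).
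\end{proof}

\subsection{Summands are injective}

Fix finitely many disjoint non-trivial vertical annuli for $G$, and call their lifts \textbf{strips}. A \textbf{region} is the closure of a component of $\lift M\setminus\lift G$. A \textbf{piece} is a region or a component of $\lift G$. All pieces are simply connected. Each component of $\lift G$ separates $\lift M$, so joining it to its two adjacent regions makes the pieces the vertices of a tree.

A strip $A$ \textbf{cuts} three pieces: the region that contains it and the two planes that contain its ends. These planes are distinct by Lemma~\ref{lem:return}. The three pieces span a subtree $T(A)$, and $A$ divides each of them into two halves. The halves of the planes are their intersections with the halves of the region. A transverse orientation of $A$ thus selects a front half and a back half of all three.

For transversely oriented strips, write $A<A'$ if they cut a common piece in which the front half for $A'$ is properly contained in the front half for $A$. Equivalently, the strips are distinct and, in this piece, $A'$ lies in front of $A$ and $A$ lies behind $A'$. This condition is the same in a plane and in an adjacent region, when both strips cut both pieces. Since $T(A)\cap T(A')$ is connected, the condition holds in every common piece once it holds in one.

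\begin{lemma}\label{lem:chain}
If $A_0<A_1<\dots<A_k$ and $k\ge1$, then $A_0$ and $A_k$ are different strips, regardless of their transverse orientations.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $A_0<A_k$ whenever these strips cut a common piece. Let $k\ge2$. The three subtrees
\[
T(A_0),\qquad T(A_1)\cup\dots\cup T(A_{k-1}),\qquad T(A_k)
\]
intersect pairwise, so they share a vertex. Thus one piece is cut by $A_0$, by $A_k$ and by some $A_i$ with $0<i<k$. By induction $A_0<A_i<A_k$, and the three front halves in this piece are properly nested.
\end{proof}

\begin{proposition}\label{prop:inj}
Every summand $V$ is injective. If $V$ is full, then no non-trivial wall is returning for $V$.
\end{proposition}

\begin{proof}
Write $G=V+W$. By Lemma~\ref{lem:disc}, disc swaps make all double curves non-trivial. They change $V$ by a homotopy supported away from the ends of the non-trivial walls, so they affect neither assertion. Each lifted patch is now a component of $\lift G$ cut along lines, and so is simply connected. Take the strips to be the lifts of the exchange annuli and, if $V$ was full, of the non-trivial walls.

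Let $\Gamma$ be the graph whose vertices are the lifted patches of $V$ and whose edges are the lifted double curves. It has no loops, by Lemma~\ref{lem:return}. Consider a path in $\Gamma$ that never backtracks, and let $A_1,\dots,A_k$ be the strips at its edges. By \eqref{eq:local}, the path crosses each $A_i$ from one side to the other; orient $A_i$ in this direction. The patch between $A_i$ and $A_{i+1}$ lies in front of the former and behind the latter, so
\[
A_1<A_2<\dots<A_k.
\]
By Lemma~\ref{lem:chain}, $\Gamma$ has no cycles. Hence each component of $\lift V$ is simply connected, and $V$ is injective.

Suppose a lift $A$ of a non-trivial wall has both ends on one component of $\lift V$. They lie in different patches, by Lemma~\ref{lem:return}. The path in $\Gamma$ between these patches gives $A_1<\dots<A_k$ as above. The first end of $A$ lies behind $A_1$, so $A<A_1$ for a suitable orientation of $A$. Likewise $A_k<A$ for a suitable orientation. This contradicts Lemma~\ref{lem:chain}.
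\end{proof}

\begin{corollary}\label{cor:full}
A full summand $U$ has no non-trivial returning vertical annulus.
\end{corollary}

\begin{proof}
Suppose a lift of such an annulus has both ends on a plane $\Pi\subset\lift U$. Let $E$ be the lift of a component of $E(U)$ that contains it. The horizontal boundary of $E$ is a subsurface of $\Pi$, and the stabiliser of $E$ is infinite.

If $E$ were a twisted bundle, its base would contain a M\"obius band and a disjoint translate of it. The horizontal boundary, being the orientation cover of the base, would then not be planar. So $E$ is a product, and its horizontal boundary consists of two disjoint unbounded subsurfaces of $\Pi$. Some boundary component of one separates it from the other, and this must be a line. By (N3), this line is an end of a lifted non-trivial wall. That wall is returning, contrary to Proposition~\ref{prop:inj}.
\end{proof}

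\subsection{Inessential summands}

\begin{lemma}\label{lem:add}
Let $U=V+W$, where $U$, $V$ and $W$ are summands and $U$ is full. Then
\begin{enumerate}
\item $\chi(U^\circ)=\chi(V^\circ)+\chi(W^\circ)$;
\item $\chi(U^e)\ge\chi(V^e)+\chi(W^e)$;
\item if $W^e=\emptyset$, then $U^e$ and $V^e$ have the same number of components.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Removing trivial curves.}
All three surfaces are injective by Proposition~\ref{prop:inj}. In each of them, delete the spheres and the maximal discs bounded by trivial double curves or trace curves. Exactly the non-trivial patches remain. Cap off these patches with the discs deleted from $U^\circ$, in place of those deleted from $V^\circ$ and $W^\circ$. This gives
\[
U^\circ=V'+W',
\]
where $V'$ and $W'$ are homotopic to $V^\circ$ and $W^\circ$, and all double curves are non-trivial. Statement (1) follows.

\smallskip
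\textbf{Freeing the boundary parallel components.}
Suppose a boundary parallel component $Y$ of $V'$ meets $W'$. Choose $Y$ so that the collar $C$ it cuts off contains no other such component. Every component of $V'$ inside $C$ is boundary parallel, so the components of $W'\cap C$ that meet $Y$ are patches. They are $\pi_1$--injective, and by (T2) each is parallel to a subsurface of $Y$. An innermost such product region lies between a patch $P\subset W'$ and a patch $P'\subset Y$.

Lift this product region to $\lift M$. Since $P$ is not a disc, the resulting lifts of $P$ and $P'$ share at least two double lines. By \eqref{eq:local}, at each such line they abut either
\begin{enumerate}
\item[(a)] the same end of the lifted exchange annulus, from opposite sides, or
\item[(b)] different ends, from the same side.
\end{enumerate}
Suppose (a) holds at one line. Then the two lifted patches lie in one plane of $\lift U$, on opposite sides of a trace line. At a second line, (a) is impossible because the first line separates that plane, and (b) is impossible by Corollary~\ref{cor:full}. So (b) holds at every line, and we can swap $P$ and $P'$. This changes $V'$ and $W'$ by homotopies across the product region, and reduces the number of double curves.

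The same argument applies with $V'$ and $W'$ interchanged. We may therefore assume that no boundary parallel component of either surface meets the other. Then $U^\circ$ is the disjoint union of these components and the surface $H=(V')^e+(W')^e$. Since $U^e$ is a union of components of $H$, and $H$ contains no sphere,
\[
\chi(U^e)\ge\chi(H)=\chi(V^e)+\chi(W^e).
\]
If $W^e=\emptyset$, then $H=(V')^e$, which gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The vector $x(F)$ is non-zero, so it is a positive rational combination of integer points on extremal rays of $Q_0(\tri)$. These points use only quadrilateral types that occur in $F$. Clearing denominators and doubling, we obtain
\[
n\,x(F)=x(V_1)+\dots+x(V_m),\qquad n\ge1,
\]
where each $V_j$ is a carried double and $x(V_j)$ lies on an extremal ray. If $K$ is an essential component of $V_j$, then $x(K)\neq0$, and both $x(K)$ and $x(V_j)-x(K)$ belong to $Q_0(\tri)$. Hence $x(K)$ lies on the same extremal ray. It suffices to find such a component with the required Euler characteristic.

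Put $U_0=2F+2L$ and $U_j=U_{j-1}+V_j$. Each $U_j$ is full, and
\[
U_m=(n+2)F+\Sigma
\]
for some union $\Sigma$ of vertex links. Sums of doubles are doubles, hence orientable. So all $U_j$ and $V_j$ are summands, and Lemma~\ref{lem:add} applies at every step.

\smallskip
\textbf{Some $V_j$ has an essential component.}
Otherwise, by (3), $U_m$ has as many essential components as $U_0$. But these numbers are $n+2$ and $2$.

\smallskip
\textbf{The case $\chi(S)<0$.}
By (2),
\[
(n+2)\chi(F)=\chi(U_m^e)\ge2\chi(F)+\sum_j\chi(V_j^e).
\]
Since $\chi(F)<0$, some $V_j$ has an essential component of negative Euler characteristic.

\smallskip
\textbf{The case $\chi(S)=0$, with all ideal vertex links tori.}
Here $U_0^\circ$ and $U_m^\circ$ consist of tori, so (1) gives $\sum_j\chi(V_j^\circ)=0$. No $V_j^\circ$ contains a sphere, so all their components are tori. In particular, the essential component found above is a torus. \qed

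\end{document}
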